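\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}
\newenvironment{subproof}
 {\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\triangleleft$}}
 {\end{proof}}

\newcommand{\BS}{Bernays--Sch\"onfinkel}
\newcommand{\bs}{\mathrm{BS}}
\newcommand{\II}{\mathrm{I}_1}
\newcommand{\DD}{\mathrm{D}_1}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\compl}[1]{\overline{#1}}
\newcommand{\of}[1]{\left(#1\right)}

\title{Saving the Quantifier Rank:\\ A Short Proof}
\author{Claude}
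\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A first order sentence \emph{identifies} an $n$-element structure $M$ if
its $n$-element models are exactly the isomorphic copies of $M$.
Pikhurko and Verbitsky proved that $M$ always has an identifying sentence
with at most one quantifier alternation and quantifier rank below
$(1-\frac1{2k})n+k^2-k+2$, where $k$ is the largest arity of a relation
of~$M$.

We give a short proof of a stronger statement. For $k\ge2$, a prenex
sentence with prefix $\exists^*\forall^*$ and at most
$(1-\frac1{k+2})n+k$ quantifiers suffices. The proof consists of one
extremal choice, one explicit formula, and the pigeonhole principle.
If the sentence need not be prenex, the same method gives rank at most
$(1-\frac1{k+1})n+k$. It also strengthens the definability bounds of
Pikhurko and Verbitsky.
\end{abstract}

\tableofcontents

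\section{Introduction}

Consider a finite relational structure $M$. Throughout, $n$ is its
\emph{order}, that is, the number of its elements, and $k$ is the largest
arity in its vocabulary. A first order sentence \emph{defines} $M$ if its
models are exactly the structures isomorphic to $M$. It \emph{identifies}
$M$ if this is so among the structures of order~$n$. Let $\II(M)$ and
$\DD(M)$ be the least quantifier rank of an identifying and, respectively,
a defining sentence with at most one quantifier alternation. Let $\bs(M)$
be the least number of quantifiers in an identifying sentence from the
\BS\ class, which is formed by the prenex sentences with prefix
$\exists^*\forall^*$. Naming all elements of $M$ shows that
\[
\II(M)\le\bs(M)\le n.
\]

The main theorem of Pikhurko and Verbitsky \cite[Theorem 4.1]{PV} says that
a fixed proportion of this rank can always be saved:\footnote{We quote
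bounds and numbering from the preprint. The journal version has the
additive term $k^2-k+4$.}
\begin{equation}\label{eq:pv}
\II(M)<\of{1-\frac1{2k}}n+k^2-k+2.
\end{equation}
Their proof first builds a set of elements in $k$ layers. Each layer is
obtained by refining a partition as long as possible and then absorbing
its small classes, and the sizes of the layers are estimated by a
telescoping count. This set then guides a strategy with $k+2$ phases in
the Ehrenfeucht game, where Spoiler must keep control of the elements left
unpebbled in all earlier layers. By a further argument
\cite[Theorem 5.1]{PV} they obtain
\begin{equation}\label{eq:pvbs}
\bs(M)<\of{1-\frac1{2k^2+2}}n+k.
\end{equation}

Here we prove that
\begin{equation}\label{eq:new}
\bs(M)\le\of{1-\frac1{k+2}}n+k\qquad\text{for }k\ge2.
\end{equation}
As $k+2\le2k$, this one inequality implies both \eqref{eq:pv} and
\eqref{eq:pvbs}. The unary case comes out of the same proof. Neither layers
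nor games are involved.

Following \cite{PV}, we work with \emph{bases}. A set $B$ is a base if,
whenever two elements outside $B$ are related to $B$ in the same way,
transposing them is an automorphism of $M$. The new ingredient is that the
universe of $M$ splits into $k+1$ parts, each of which is the complement of
a base. To find them, take $k$ disjoint sets such that the elements of each
set are told apart by the other $k-1$ sets, and make their union as large
as possible. We show that this union is automatically a base. The passage
from bases to formulas follows \cite[Section 5]{PV}, whose three ways of
identification we obtain from a single formula. No result of \cite{PV} is
used without proof.

With a little more work we get
\begin{equation}\label{eq:more}
\II(M)\le\of{1-\frac1{k+1}}n+k.
\end{equation}
For $k\ge2$ the same bound holds for $\DD(M)$ if $M$ is \emph{irredundant},
meaning that no transposition is an automorphism of $M$. We also bound
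$\DD(M)$ for arbitrary $M$. These results strengthen the upper bounds on
definability in \cite[Section~4.3]{PV}.

\paragraph{Related work.}
Better coefficients than that in \eqref{eq:more} are known in special
cases. Pikhurko, Veith, and Verbitsky \cite{PVV} prove $\II(M)\le(n+3)/2$
for $k=2$, and $\II(M)\le(1-1/k)n+2k-1$ for $k$-uniform hypergraphs.
The bound $\frac23n+O(1)$ for $k=3$ is announced in~\cite{PV}.

The bases of an irredundant (twin-free) graph are known as its
\emph{locating sets}. Garijo, Gonz\'alez, and M\'arquez \cite{GGM} and
Foucaud, Henning, L\"owenstein, and Sasse \cite{FHLS} find locating sets of
size at most $\frac23n+1$ and $\frac23n$ respectively; the latter is what
our partition gives for graphs. Bousquet, Chuet, Falgas-Ravry, Jacques, and
Morelle \cite{BCFJM} reach $\frac58n$ by maximizing the total number of
classes that a set and its complement induce on each other. This is the
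closest precedent we know for our extremal choice, which may be viewed as
a version of it with $k$ sets.

\paragraph{Organization of the paper.}
Section \ref{s:back} fixes the terminology. The partition is constructed in
Section \ref{s:base}, and Section \ref{s:id} derives \eqref{eq:new}, which
completes the proof of \eqref{eq:pv} and \eqref{eq:pvbs}.
Section \ref{s:more} is a supplement containing \eqref{eq:more} and the
definability results. Two questions are posed in Section~\ref{s:open}.

\section{Background}\label{s:back}

\subsection{Notation}

We write $[k]=\{1,\dots,k\}$. The universe of a structure $N$ is denoted
by $V(N)$. We put $V=V(M)$ and $\compl X=V\setminus X$. The identity map on
$X$ is $\id_X$, and $(ab)$ is the transposition of $a$ and $b$ (the
identity if $a=b$). Maps act on tuples entry by entry. To \emph{replace}
an element in a tuple means to replace all of its occurrences.

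\subsection{Basic definitions}

A vocabulary consists of finitely many relation symbols of positive arity,
and universes are nonempty. The truth value of a symbol $R$ on a tuple
$\bar u$ in a structure $N$ is written $R^N\bar u$. A \emph{partial
isomorphism} from $N$ to $M$ is an injective map $g$ from a subset of
$V(N)$ to $V$ such that $R^N\bar u=R^Mg\bar u$ for all $R$ and all tuples
$\bar u$ over the domain of~$g$.

Formulas may use equality. The \emph{quantifier rank} of a formula is the
greatest length of a chain of nested quantifiers in it. Its
\emph{alternation number} is the greatest number of switches between
$\exists$ and $\forall$ along such a chain, once all negations are moved to
the atoms. The parameters $\II$ and $\DD$ refer to sentences with
alternation number at most~1.

\section{Partitioning a finite structure}\label{s:base}

\subsection{Two equivalence relations}

The relations below and the notion of a base are taken from \cite{PV}.

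\begin{definition}
Elements $a$ and $b$ are \emph{similar}, written $a\sim b$, if $(ab)$ is an
automorphism of $M$. For $X\subseteq V$ and $a,b\in\compl X$, we write
$a\equiv_Xb$ if $\id_X\cup\{a\mapsto b\}$ is a partial isomorphism from $M$
to itself. The set of $\equiv_X$-classes is denoted by $\calC(X)$. We say
that $X$ \emph{separates} a set $A\subseteq\compl X$ if no two distinct
elements of $A$ are $\equiv_X$-equivalent.
\end{definition}

Both relations are equivalences, and similar elements of $\compl X$ are
$\equiv_X$-equivalent. If $X\subseteq Y$, then $a\equiv_Yb$ implies
$a\equiv_Xb$. In particular, if $X$ separates $A$, then so does each
superset of $X$ disjoint from~$A$.

\begin{definition}
A set $B\subseteq V$ is a \emph{base} if $a\equiv_Bb$ implies $a\sim b$.
\end{definition}

If $B$ is a base, then a permutation of $V$ that fixes $B$ pointwise and
maps each class of $\calC(B)$ onto itself is an automorphism. Indeed, it is
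a product of transpositions of similar elements.

\subsection{A maximal family of mutually separating sets}

Call a sequence $A_1,\dots,A_k$ of disjoint, possibly empty, subsets of $V$
\emph{admissible} if each of them is separated by the union of the others.
The sequence of $k$ empty sets is an example. For the rest of the paper,
fix an admissible sequence whose union is as large as possible, and set
\[
U=A_1\cup\dots\cup A_k,\qquad Z=\compl U.
\]

For every $z\in Z$ and $i\in[k]$ there is exactly one element
$\pi_i(z)\in A_i$ with
\begin{equation}\label{eq:pi}
z\equiv_{U\setminus A_i}\pi_i(z).
\end{equation}
There is at most one because $U\setminus A_i$ separates $A_i$. If there
were none, adding $z$ to $A_i$ would give an admissible sequence with
a larger union.

\begin{lemma}\label{lem:base}
$U$ is a base.
\end{lemma}

\begin{proof}
We use maximality once more, now adding several elements at a time.

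\begin{claim}\label{cl:replace}
Let $R$ be a relation symbol, $\bar u$ a tuple of the corresponding length,
and $I\subseteq[k]$. Suppose that the elements of $Z$ occurring in $\bar u$
are listed without repetition as $z_i$, $i\in I$, and that $\bar u$ has no
entry in $\bigcup_{i\in I}A_i$. Then replacing every $z_i$ by $\pi_i(z_i)$
does not change $R^M\bar u$.
\end{claim}

\begin{subproof}
We use induction on $|I|$, the case $I=\emptyset$ being trivial. Let
$I\ne\emptyset$, and add $z_i$ to $A_i$ for all $i\in I$ simultaneously.
The new sequence is not admissible, so for some $j$ its $j$-th set is not
separated by the union $X$ of its other sets. Since
$X\supseteq U\setminus A_j$, the set $X$ does separate $A_j$. Therefore
$j\in I$ and $z_j\equiv_Xa$ for some $a\in A_j$. By the uniqueness in
\eqref{eq:pi}, $a=\pi_j(z_j)$.

All entries of $\bar u$ other than $z_j$ lie in $X$. Hence replacing $z_j$
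by $\pi_j(z_j)$ does not change $R^M\bar u$. The resulting tuple satisfies
the assumptions with $I\setminus\{j\}$ in place of $I$, and the induction
hypothesis applies.
\end{subproof}

Now let $a\equiv_Ub$ and $\tau=(ab)$. By \eqref{eq:pi} we have
$\pi_i(a)=\pi_i(b)$, and so $\pi_i(\tau z)=\pi_i(z)$ for all $z\in Z$ and
$i\in[k]$. Consider any $R$ and $\bar u$, and let $m$ be the number of
distinct elements of $Z$ in $\bar u$. At most $k-m$ entries of $\bar u$ lie
in $U$, so at least $m$ of the sets $A_i$ contain no entry of $\bar u$.
Thus these $m$ elements can be listed as $z_i$, $i\in I$, in the way
required by Claim \ref{cl:replace}. The claim applies also to $\tau\bar u$,
with the list $\tau z_i$, $i\in I$. It turns $\bar u$ and $\tau\bar u$ into
the same tuple, whence $R^M\bar u=R^M\tau\bar u$. This proves that
$a\sim b$.
\end{proof}

\begin{remark}\label{rem:size}
The set $\compl{A_i}$ separates $A_i$ and is therefore a base too. Hence
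each part of the partition $A_1,\dots,A_k,Z$ is the complement of a base,
and some base has at most $(1-\frac1{k+1})n$ elements. The coefficient
obtained in \cite{PV} is $1-\frac1{2k^2+1}$, and no coefficient below
$1-\frac1k$ is possible. To see this, let the only relation of $M$ consist
of $n/k$ ordered $k$-tuples that partition $V$. If two entries of one tuple
lie outside a set $B$, they are $\equiv_B$-equivalent but not similar.
\end{remark}

\section{Identifying finite structures with fewer quantifiers}\label{s:id}

\begin{theorem}\label{thm:main}
Let $M$ have order $n$ and maximum relation arity $k$. Then
\[
\bs(M)\le\of{1-\frac1{k+2}}n+k\quad\text{if }k\ge2,
\qquad
\bs(M)\le\frac n2+1\quad\text{if }k=1.
\]
In particular, for every $k\ge1$,
\[
\II(M)<\of{1-\frac1{2k}}n+k^2-k+2.
\]
\end{theorem}

We first attach a formula to an arbitrary base, and then choose the base.

\subsection{The formula of a base}\label{ss:formula}

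For a tuple $\bar c$ over $V$, possibly with repetitions, let
$\Iso_{\bar c}$ be the conjunction of all atomic and negated atomic
formulas, including equalities and inequalities, that $\bar c$ satisfies in
$M$. Let $B$ be a base, listed without repetition as $\bar b$, and let
$q\ge k$. Put
\[
\Phi_{B,q}\;=\;\exists y_1\dots\exists y_{|B|}\,
\forall x_1\dots\forall x_q
\bigvee_{\bar a\in V^q}\Iso_{\bar b,\bar a}(\bar y,\bar x).
\]
This \BS\ sentence has $|B|+q$ quantifiers and is true on~$M$.

Let $M'$ be any model of it. Fix witnesses for $\bar y$, and rename the
elements of $M'$ so that these witnesses are $\bar b$. The formula then
says:
\begin{itemize}
\item[$(*)$]
For every $S\subseteq V(M')$ with $|S|\le q$, the map $\id_B$ extends to a
partial isomorphism $g_S$ from $M'$ to $M$ with domain $B\cup S$.
\end{itemize}
For $C\in\calC(B)$, let $C'$ be the set of those $v\in V(M')\setminus B$
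for which $\id_B\cup\{v\mapsto c\}$ is a partial isomorphism from $M'$ to
$M$ for some, and hence every, $c\in C$. The sets $C'$ are pairwise
disjoint, and by $(*)$ they cover $V(M')\setminus B$. Call an injective map
from a subset of $V(M')$ to $V$ \emph{class-preserving} if it extends
$\id_B$ and sends elements of each $C'$ into $C$. Every $g_S$ is
class-preserving.

\begin{lemma}\label{lem:model}\mbox{}
\begin{enumerate}
\item If $|C|<q$, then $|C'|\le|C|$.
\item Every class-preserving map is a partial isomorphism from $M'$ to $M$.
In particular, if $|C'|=|C|$ for all $C\in\calC(B)$, then $M'\cong M$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Otherwise, for a set $S\subseteq C'$ of size $|C|+1$, the map $g_S$
would inject $S$ into~$C$.

2. Let $h$ be class-preserving. Take a symbol $R$ and a tuple $\bar u$ over
the domain of $h$. The set $S$ of its entries has size at most $k\le q$.
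Both $h$ and $g_S$ inject each $S\cap C'$ into $C$. Hence
$h\bar u=\rho g_S\bar u$ for a permutation $\rho$ of $V$ that fixes $B$
pointwise and maps each class onto itself. As $B$ is a base, $\rho$ is an
automorphism, and $R^Mh\bar u=R^Mg_S\bar u=R^{M'}\bar u$.
\end{proof}

\begin{proposition}\label{prop:id}
If $\calC(B)$ has at most one class, or if all its classes have fewer than
$q$ elements, then $\Phi_{B,q}$ identifies~$M$.
\end{proposition}

\begin{proof}
If $M'$ has order $n$, then $\sum_C|C'|=\sum_C|C|$. This forces $|C'|=|C|$
for all $C$: trivially in the first case, and by Item 1 of
Lemma \ref{lem:model} in the second. By Item~2, $M'\cong M$.
\end{proof}

\subsection{Choosing the base}\label{ss:choose}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k\ge2$. Let $T$ be a largest class in $\calC(U)$, with $T=\emptyset$
if $Z=\emptyset$. By Lemma \ref{lem:base}, the elements of $T$ are pairwise
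similar. Proposition \ref{prop:id} therefore applies to each of the
following bases.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c|l}
B&\calC(B)&q&|B|+q\\ \hline
\compl{A_i}&\text{singletons}&k&n+k-|A_i|\\
\compl T&\text{at most one class}&k&n+k-|T|\\
U&\text{classes of size at most }|T|&|T|+k&n+k-|Z\setminus T|
\end{array}
\]
The $k+2$ sets $A_1,\dots,A_k$, $T$, $Z\setminus T$ partition $V$, so one
of them has at least $n/(k+2)$ elements. This gives the bound on $\bs(M)$.

If $k=1$, the empty set is a base. Use the last two rows with $\emptyset$
in place of $U$ and $V$ in place of $Z$. One of $T$ and $V\setminus T$ has
at least $n/2$ elements, so $\bs(M)\le n/2+1$.

The last assertion follows because $\II(M)\le\bs(M)$, because
$k<k^2-k+2$ for all $k$, and because $k+2\le2k$ for $k\ge2$.
\end{proof}

\section{Beyond prenex formulas}\label{s:more}

\subsection{A sharper bound on the rank}

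\begin{theorem}\label{thm:rank}
Every structure $M$ of order $n$ and maximum relation arity $k$ satisfies
\[
\II(M)\le\of{1-\frac1{k+1}}n+k.
\]
If $k\ge2$ and $M$ is irredundant, the same bound holds for $\DD(M)$.
\end{theorem}

For a base $B$ and $q\ge k$, we strengthen $\Phi_{B,q}$ by requiring that
all the listed configurations occur:
\[
\Psi_{B,q}\;=\;\exists\bar y\,\Bigl(
\forall\bar x\bigvee_{\bar a\in V^q}\Iso_{\bar b,\bar a}(\bar y,\bar x)
\ \wedge
\bigwedge_{\bar a\in V^q}\exists\bar x\,\Iso_{\bar b,\bar a}(\bar y,\bar x)
\Bigr).
\]
This sentence is true on $M$, has rank $|B|+q$, and has alternation number
at most~1. Section \ref{ss:formula} applies to any model $M'$ of it, with
the same witnesses for $\bar y$. The new conjuncts give
$|C'|\ge\min\{|C|,q\}$. Call a class $C$ \emph{large} if $|C|\ge q$. By
Item 1 of Lemma~\ref{lem:model},
\begin{equation}\label{eq:sizes}
|C'|\ge q\ \text{ if $C$ is large},\qquad |C'|=|C|\ \text{ otherwise}.
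\end{equation}
By Item 2, $\Psi_{B,q}$ defines $M$ if no class is large, and identifies
$M$ if at most one is.

\begin{lemma}\label{lem:onelarge}
If $k\ge2$, there are a base $B$ and an integer $q\ge k$ such that
$|B|+q\le(1-\frac1{k+1})n+k$ and at most one class in $\calC(B)$ is large.
\end{lemma}

\begin{proof}
If $Z=\emptyset$, take $q=k$ and the complement of a largest $A_i$.
Otherwise let $T$ be as in Section \ref{ss:choose}, put $t=|T|$, and pick
$z\in T$. Let $B_i$ be the complement of
$(A_i\setminus\{\pi_i(z)\})\cup T$. It contains $U\setminus A_i$, so by the
uniqueness in \eqref{eq:pi} the partition $\calC(B_i)$ consists of $T$ and
singletons. Thus $B_i$ is a base, and for $q=k$ only $T$ can be large. The
base $U$ has no large class for $q=t+k-1$. For these $k+1$ choices,
$|B|+q$ falls short of $n+k$ by
\[
|A_1|+t-1,\quad\dots,\quad|A_k|+t-1,\quad|Z|-t+1.
\]
These numbers add up to $n+(k-1)(t-1)\ge n$, so one of them is at least
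$n/(k+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
The case $k=1$ is contained in Theorem \ref{thm:main}. For $k\ge2$, use
$\Psi_{B,q}$ with $B$ and $q$ from Lemma \ref{lem:onelarge}. If $M$ is
irredundant, all classes of a base are singletons, and none is large.
\end{proof}

\subsection{Defining an arbitrary structure}

Let $\sigma(M)$ be the size of a largest $\sim$-class of $M$.

\begin{theorem}\label{thm:def}
Every structure $M$ of order $n$ and maximum relation arity $k$ satisfies
\[
\DD(M)\le\max\left\{\of{1-\frac1{k+1}}n,\ \sigma(M)\right\}+k.
\]
\end{theorem}

\begin{proof}
If $k=1$, then $\Psi_{\emptyset,\sigma(M)+1}$ defines $M$. Let $k\ge2$, and
take $B$ and $q$ from Lemma \ref{lem:onelarge}. As in \cite{PVV,PV}, the
structures left to exclude are those that differ from $M$ only in the size
of one $\sim$-class.

A tuple moved by $(xy)$ has at most $k-1$ entries other than $x$ and $y$.
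Hence $x\sim y$ is expressible by a universal formula of rank $k-1$. Let
$\Dist$ say that its arguments are pairwise distinct. For $m,r\ge1$, let
$\Theta_{m,r}$ be the sentence
\[
\exists x_1\dots\exists x_m\Bigl(
\bigwedge_{i<j}x_i\not\sim x_j\ \wedge\
\bigwedge_i\exists w_1\dots\exists w_r
\bigl(\Dist(x_i,\bar w)\wedge\bigwedge_l w_l\sim x_i\bigr)\Bigr).
\]
It says that at least $m$ of the $\sim$-classes have more than $r$
elements. Its rank is $m+r+k-1$ and its alternation number is~1. Form the
conjunction of $\Psi_{B,q}$ with the finitely many sentences $\Theta_{m,r}$
and $\neg\Theta_{m,r}$ that are true on $M$ and have rank within the
claimed bound. We show that it defines~$M$.

Let $M'\not\cong M$ be a model of $\Psi_{B,q}$. By \eqref{eq:sizes} and
Lemma \ref{lem:model}, there is exactly one class $C$ with $|C'|\ne|C|$,
and $|C|,|C'|\ge k$. The elements of $C'$ are pairwise similar in $M'$.
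Indeed, let $\tau$ transpose two of them, and let $S$ be the set of entries
of a tuple $\bar u$. The map $g_S\tau$ on $B\cup\tau S$ is
class-preserving, so $R^{M'}\tau\bar u=R^Mg_S\bar u=R^{M'}\bar u$.

Let $N$ be the larger of $M$ and $M'$. By Item 2 of Lemma \ref{lem:model},
the smaller one is isomorphic to a structure $N_0$ obtained from $N$ by
deleting a nonempty subset $D$ of a $\sim$-class $K$, where the number
$r=|K\setminus D|$ is at least~$k$.

We check that similarity in $N_0$ is the restriction of similarity in $N$.
Similar elements clearly remain similar. Suppose that $a,b\notin D$ and
$R^N\bar u\ne R^N(ab)\bar u$. Let $S$ consist of $a$, $b$, and the entries
of $\bar u$. Then $|S|\le k+1$, since $a$ or $b$ occurs in $\bar u$. As
$a$ and $b$ are not both in $K$, we get $|S\cap K|\le k\le r$. Hence some
permutation of $K$, extended identically to $V(N)$, fixes $a$ and $b$ and
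moves $S$ off $D$. It is an automorphism of $N$, so it takes $\bar u$ to a
tuple witnessing that $a\not\sim b$ in~$N_0$.

Let $m\ge1$ be the number of $\sim$-classes of $N$ with more than $r$
elements. Then $N_0$ has $m-1$ such classes, and $\Theta_{m,r}$ is true on
exactly one of $M$ and $M'$. It remains to bound $m+r-1$. If $m=1$, this
number equals $r\le\sigma(M)$. If $m\ge2$, then
\[
n\ge|V(N_0)|\ge(m-1)(r+1)+r\ge2(m+r-1)-1.
\]
In particular $n\ge5$, and
$m+r-1\le\frac{n+1}2\le\frac23n\le(1-\frac1{k+1})n$.
\end{proof}

\begin{remark}
For irredundant $M$, \cite[Theorem 4.3]{PV} states that
$\DD(M)<(1-\frac1{2k})n+k^2-k+1$. For $k\ge2$ this follows from
Theorem \ref{thm:rank}. For $k=1$, Theorem \ref{thm:def} gives
$\DD(M)\le2$, and equality holds because a sentence of rank 1 does not
notice the duplication of an element. So in the unary case the quoted
inequality holds precisely when $n\ge3$. With the additive term of
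\eqref{eq:pv} it holds for all~$n$.
\end{remark}

\section{Open problems}\label{s:open}

\noindent\textbf{1.}
Does every structure have a base with at most $(1-\frac1k)n$ elements? By
Remark \ref{rem:size} this would be optimal. More strongly, can the
universe always be split into $k$ complements of bases? For twin-free
graphs this is asked in~\cite{BCFJM}.

\medskip

\noindent\textbf{2.}
The worst case of $\II(M)$ is at least $n/2$ for every $k$ \cite{PV}, so
the gap pointed out there is narrowed but not closed. Must the coefficient
of $n$ in an upper bound for $\II(M)$ tend to 1 as $k$ grows?

\begin{thebibliography}{9}

\bibitem{BCFJM}
N.~Bousquet, Q.~Chuet, V.~Falgas-Ravry, A.~Jacques, and L.~Morelle.
A note on locating-dominating sets in twin-free graphs.
arXiv:2405.18162, 2024.

\bibitem{FHLS}
F.~Foucaud, M.~A.~Henning, C.~L\"owenstein, and T.~Sasse.
Locating-dominating sets in twin-free graphs.
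\emph{Discrete Applied Mathematics} 200 (2016), 52--58.

\bibitem{GGM}
D.~Garijo, A.~Gonz\'alez, and A.~M\'arquez.
The difference between the metric dimension and the determining number of
a graph. \emph{Applied Mathematics and Computation} 249 (2014), 487--501.

\bibitem{PVV}
O.~Pikhurko, H.~Veith, and O.~Verbitsky.
The first order definability of graphs: Upper bounds for quantifier rank.
arXiv:math/0311041, 2003. Journal version:
\emph{Discrete Applied Mathematics} 154 (2006), 2511--2529.

\bibitem{PV}
O.~Pikhurko and O.~Verbitsky.
Descriptive complexity of finite structures: Saving the quantifier rank.
arXiv:math/0305244, 2003. Journal version:
\emph{Journal of Symbolic Logic} 70 (2005), 419--450.

\end{thebibliography}

\end{document}
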